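\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lat}[1]{\mathfrak{L}_{#1}}
\newcommand{\nb}[1]{\mathfrak{N}_{#1}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\sP}{\#\mathsf{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Lattices of periods of multidimensional shifts]{Characterization of the lattices of periods of multidimensional shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeandel and Vanier characterized the sets of strong periods of shifts of finite type (SFTs) when the dimension is allowed to vary. For each fixed dimension $d\geq2$, we characterize the whole set of lattices of periods of the periodic points of an SFT, with no assumption on the SFT or on the lattices. The answer is a time bound for lattices that are at most exponentially elongated, and a space bound for the others. We also realize prescribed numbers of periodic orbits.
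\end{abstract}
\maketitle

\section{Introduction}

A $d$-dimensional shift of finite type (SFT) consists of the colorings of $\ZZ^d$ that avoid finitely many finite patterns. Entropy and periodic points provide its basic conjugacy invariants. Write $\Gamma_x$ for the group of translations that fix a configuration $x$. By a \emph{lattice} we mean a subgroup of finite index of $\ZZ^d$, and $x$ is \emph{periodic} if $\Gamma_x$ is a lattice. For an SFT $X$ we study the set
\[\lat X=\{\Gamma_x\mid x\in X\text{ periodic}\}\]
and the number $\nb X(\Gamma)$ of orbits of points $x\in X$ with $\Gamma_x=\Gamma$.

In dimension one, these invariants are read off the cycles of a finite graph. In higher dimension SFTs can compute \cite{Ber,Rob}, and their entropies are described by computability theory \cite{HM}. Jeandel and Vanier \cite{JV} showed that periods are described by complexity theory. They proved that a set of positive integers equals $\{n\mid n\ZZ^d\in\lat X\}$, for some $d$ and some SFT $X$, if and only if it is in $\NP$ when written in unary. Likewise, the functions $n\mapsto\nb X(n\ZZ^d)$ are those of $\sP$ with unary input.

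In these results the dimension grows with the set to be realized, and only the lattices $n\ZZ^d$ are considered. Jeandel and Vanier remark that an exact statement for $d=2$ would involve machines with linear space and linearly many reversals. They characterize families of more general lattices only for effective and sofic shifts. Bitar \cite{Bit} asks which families of subgroups of a group are the stabilizers of an SFT.

In this article we characterize the set $\lat X$ itself, in every dimension $d\ge2$. We attach to each lattice $\Gamma$ a reduced basis $b_1,\dots,b_d$, ordered by length (Section~\ref{ss:lat}), and put
\[N=[\ZZ^d:\Gamma],\quad \ell_i=\lceil|b_i|\rceil,\quad s=\ell_1\cdots\ell_{d-1},\quad\Gamma_j=\ZZ b_1+\dots+\ZZ b_j .\]
The number $s$ measures the smallest cross-section of the torus $\ZZ^d/\Gamma$. It depends only on $\Lambda=\Gamma_{d-1}$, and we also write it $s(\Lambda)$. Given an integer $c\geq4$, we call $\Gamma$ \emph{$c$-thick} if $N\leq c^s$, and \emph{$c$-thin} otherwise.

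Our \emph{automata} are nondeterministic cellular automata with $\ell_1\times\dots\times\ell_{d-1}$ cells, which receive the basis in binary and work in time $O(\ell_d)$. A \emph{run} is an accepting space-time diagram, drawn on the box $\prod_i[0,\ell_i)$. Its \emph{face $j$} is its restriction to $z_j=0$, so that face $d$ is its first layer. Section~\ref{ss:aut} gives the precise definitions.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $\cL$ be a set of lattices of $\ZZ^d$. There is a $d$-dimensional SFT $X$ with $\lat X=\cL$ if and only if the following two conditions hold.
\begin{itemize}
\item[(T)] For every $c\geq4$, some automaton accepts exactly the $c$-thick members of $\cL$ and has the \emph{splicing property}: if two different runs on $\Gamma$ agree on the faces $j,\dots,d$, then every lattice $\Gamma'$ with $\Gamma_{j-1}\subseteq\Gamma'\subseteq\Gamma$ is in $\cL$.
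\item[(S)] For some $c\geq4$ there is a set $\cD$ of pairs $(\Lambda,\Delta)$, recognized in nondeterministic space $O(s(\Lambda))$, such that a $c$-thin lattice $\Gamma$ is in $\cL$ if and only if $\Gamma\subseteq\Delta$ for some $(\Gamma_{d-1},\Delta)\in\cD$. Here $\Lambda$ has rank $d-1$, and $\Delta\supseteq\Lambda$ is a lattice of index at most $c^{s(\Lambda)}$.
\end{itemize}
\end{theorem}

The splicing property reflects the fact that two tilings of a torus which agree along a cut can be mixed on larger tori. It disappears if we only ask which tori can be tiled.

\begin{theorem}\label{thm:tori}
Let $d\geq2$. A set of lattices has the form $\{\Gamma\mid\exists x\in X,\ \Gamma\subseteq\Gamma_x\}$ for a $d$-dimensional SFT $X$ if and only if it is closed under taking sublattices, satisfies \textup{(S)}, and satisfies \textup{(T)} with the splicing property omitted.
\end{theorem}

The construction also controls the number of orbits.

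\begin{theorem}\label{thm:count}
Let $d\geq2$ and $c\geq4$, and let $M$ be an automaton whose runs are determined by their first layer. There is a $d$-dimensional SFT $X$ such that $\nb X(\Gamma)$ is the number of runs of $M$ on $\Gamma$ if $\Gamma$ is $c$-thick, and is $0$ otherwise.
\end{theorem}

The two results of \cite{JV} quoted above follow (Section~\ref{s:count}). So do the following statements about Turing machines, in which the dimension is fixed.

\begin{theorem}\label{thm:tm}
\textup{(a)} Let $d\geq2$, and let $f$ map the lattices of $\ZZ^d$, given by their reduced bases in unary, to $\NN$. Then $f\in\sP$ if and only if there are $k\geq1$ and a $d$-dimensional SFT $X$ with $\nb X([\ZZ^d:\Gamma]^k\,\Gamma)=f(\Gamma)$ for all $\Gamma$, and with no other periodic orbits.

\textup{(b)} Let $f(N)$ count the accepting paths of a one-tape machine that runs in time $O(\sqrt N)$ on the binary input $N$. Then some two-dimensional SFT has exactly $f(N)$ orbits of size $N$, for every $N\geq1$.
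\end{theorem}

The numbers in (b) determine Lind's zeta function \cite{Lind}. We do not prove a converse to Theorem~\ref{thm:count}, and we do not describe the groups $\Gamma_x$ of infinite index.

From \cite{JV} we take the idea of marking a period by breaking an aperiodic background, and that of synchronizing the computations of neighboring periods. Two further ingredients are needed here. To mark an arbitrary lattice we use overlapping boxes. To verify that a lattice is the \emph{exact} group of periods, with only a constant factor of overhead, we use a short algebraic certificate.

Section~\ref{s:prel} gives the background. Sections~\ref{s:thick} and~\ref{s:thin} deal with (T) and (S), proving necessity first and then the realization. Section~\ref{s:count} is about counting.

\section{Preliminaries}\label{s:prel}

Implied constants may depend on $d$, on $c$, and on the given SFT or machine, but never on the lattice. In estimates, logarithms are taken to be at least $1$.

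\subsection{Symbolic dynamics and lattices}\label{ss:lat}

An SFT $X\subseteq\Sigma^{\ZZ^d}$ is given by forbidden patterns with support $[-r,r]^d$. We identify $\Sigma$ with $\{0,\dots,|\Sigma|-1\}$.

The \emph{reduced basis} of a subgroup of $\ZZ^d$ is chosen greedily: $b_i$ is a shortest vector such that $b_1,\dots,b_i$ extends to a basis, with ties broken lexicographically. For a lattice we then choose the sign of $b_d$ so that the determinant is positive. We use the following facts from Minkowski's reduction theory \cite{Sie}. We have $\ell_1\leq\dots\leq\ell_d$ and $N\leq s\ell_d=O(N)$. Moreover, by the two finiteness theorems, being the reduced basis is a finite Boolean combination of polynomial inequalities in the entries.

Define coordinates $\xi_i$ by $z=\sum_i\xi_i(z)b_i/\ell_i$. The vectors $b_i/\ell_i$ are bounded and their determinant is bounded below. Hence $z\mapsto\xi(z)$ is bi-Lipschitz, uniformly in $\Gamma$.

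Let $\Lambda$ have rank $d-1$, and put $\det_\Lambda(z)=\det(b_1,\dots,b_{d-1},z)$, so that $|\det_\Lambda(z)|\leq s|z|$. Let $H$ be the torsion subgroup of $A=\ZZ^d/\Lambda$. Then $\det_\Lambda(\ZZ^d)=|H|\ZZ$, and so $|H|\leq s$. We call $\tau=\det_\Lambda/|H|$ the \emph{height}, and write $A=H\oplus\ZZ g$ with $\tau(g)=1$. If $\det_\Lambda(w)>c^s$, then $\Gamma=\Lambda+\ZZ w$ is $c$-thin and $\Gamma_{d-1}=\Lambda$, because all vectors of $\Gamma\setminus\Lambda$ are longer than $c^s/s\geq s$.

\begin{lemma}\label{lem:basis}
After a permutation of the coordinates, there are rational vectors $u_j$ and vectors $b'_j\in b_j+\Gamma_{j-1}$ such that:
\begin{itemize}
\item the $k$-th coordinates of $u_j$ and $b'_j$ are $O(\ell_{\min(j,k)})$;
\item $\sum_j[0,1)u_j$ is a fundamental domain of $\Gamma$;
\item a vector whose $k$-th coordinate is $O(\ell_k)$ for all $k$ has bounded coefficients in the basis $(b'_j)$.
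\end{itemize}
The permutation and the vectors with $j<d$ depend only on $\Gamma_{d-1}$.
\end{lemma}
\begin{proof}
Use Gaussian elimination. Let $u_j\in b_j+\mathrm{span}(b_1,\dots,b_{j-1})$ vanish on the first $j-1$ coordinates. Take as $j$-th coordinate the first one on which $u_j$ has its largest absolute value $\rho_j$. Since $\xi_j(u_j)=\ell_j$, we have $\ell_j=O(\rho_j)$. Since $\prod\rho_j=N\leq\prod\ell_j$, we also have $\rho_j=O(\ell_j)$.

The change of basis from $(b_j)$ to $(u_j)$ is unitriangular. This gives the fundamental domain, and a unique $b'_j\in b_j+\Gamma_{j-1}$ in $u_j+\sum_{i<j}[0,1)u_i$. The first claim follows. For the third, solve the triangular system in the basis $(u_j)$, and note that the change to $(b'_j)$ is unitriangular with bounded entries.
\end{proof}

\subsection{Aperiodic backgrounds}

A \emph{box} is a product of intervals of $\ZZ$, finite or not. A \emph{box system} is a finite alphabet with rules of bounded radius, which may refer to the border of the box. A coloring that obeys them is \emph{valid}. The next lemma is the form of the tilings of Robinson and Kari \cite{Rob,Kar} used in \cite[Section 5]{JV}. We include a short proof.

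\begin{lemma}\label{lem:back}
Some two-dimensional box system has exactly one valid coloring of each finite rectangle, and no periodic valid coloring of $\ZZ^2$.
\end{lemma}
\begin{proof}
For $i,j\geq1$, let the \emph{type} of $(i,j)$ be $\nu(i)-\nu(j)$ truncated to $[-2,2]$, where $\nu$ is the $2$-adic valuation. The types have the following properties, and the first three also hold with rows and columns exchanged and signs reversed.
\begin{enumerate}
\item An odd row repeats $0,1,0,2$, with $0$ in the odd columns.
\item In an even row, the types other than $-2$ repeat $-1,0,-1,1,-1,0,-1,2$.
\item All rows that have type $0$ in a given column are at the same place of the cycle $0,1,0,2$ there.
\item A site has type $0$ if and only if, on reaching it, the next nonnegative type due in its row and the next nonpositive type due in its column are both $0$.
\item Along a line $i-j=\text{constant}$, the nonzero types alternate in sign. The first is negative if the line starts on the left border, and positive otherwise.
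\end{enumerate}
These become local rules if rows, columns and diagonals carry the states of deterministic finite automata, started on the left and bottom borders. In a rectangle, the incoming states determine the sign of each type by (4) and (5), and then its value by (1) and (2). So the valid coloring is unique.

Consider a valid coloring of $\ZZ^2$. We construct grids $G_k$ of rows and columns at spacing $2^k$, in which every second line is called \emph{minor}, with the following properties and their counterparts for columns. A minor row repeats $0,1,0,2$ on the columns of $G_k$, with $0$ on the minor ones, and is negative elsewhere. The other rows of $G_k$ have type $-2$ outside the columns of $G_k$.

Rule (1) gives $G_0$. Let $G_{k+1}$ consist of the non-minor lines of $G_k$. By (3), its columns alternately meet all minor rows of $G_k$ in type $1$ and all of them in type $2$. Declare the former minor, and do the same for rows. Between two consecutive columns of $G_{k+1}$, a new minor row has one site of type $-1$, and type $-2$ elsewhere. By (2), it repeats $0,1,0,2$ on these columns. Where it meets a new minor column the type is both nonnegative and nonpositive, hence $0$. This completes the induction. Every horizontal period is therefore divisible by all powers of $2$.
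\end{proof}

\subsection{Computational complexity}\label{ss:aut}

In a finite box, local rules can force the parities of the coordinates. They can thus order the cells of each slice along a boustrophedon path, which we call the \emph{snake}.

An \emph{automaton} is a box system with a distinguished input component. A \emph{run} on a $c$-thick lattice $\Gamma$ is a valid coloring of $B=\prod_i[0,\ell_i)$ whose first layer $z_d=0$ has as input the binary code of $b_1,\dots,b_d$. The code is written along the snake with a fixed number of bits per cell, which is possible because $\log N=O(s)$. The automaton \emph{accepts} $\Gamma$ if it has a run on $\Gamma$. See \cite{GOR} for the related model of linear-time cellular automata, and \cite{BGL} for the link with reversal-bounded one-tape machines when $d=2$.

We view $z_d$ as time. A layer can store a bounded number of steps, so $O(\ell_d)$ steps are available. In one step the automaton can apply a local rule, broadcast a bit, or run a deterministic transducer along the snake: the result is guessed and checked locally. So it can add or compare integers of $O(s)$ bits, or simulate one move of a Turing machine with $O(s)$ tape cells.

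These operations are \emph{forced}, meaning that only one guess passes the checks. All computations below are forced, apart from the choices we announce. A computation that runs out of time or room is invalid, and one that ends early stays idle. Any power of $\log N$ is $O(\ell_d)$, since $N\leq\ell_d^d$. Our arithmetic on lattices uses a bounded number of integers of $O(\log N)$ bits, in polynomial time and linear space.

A \emph{scan with memory $\mu$} is a deterministic procedure that visits the cells along the snake while carrying $\mu$ bits. At each cell it updates these bits and the content of the cell, in time $\mu^{O(1)}$ and space $O(\mu)$.

\begin{lemma}\label{lem:scan}
If $\mu=O(s)$, a scan can be done by a forced computation of $\mu^{O(1)}$ steps.
\end{lemma}
\begin{proof}
Cut the snake into segments of $\mu$ cells, the last one absorbing the remainder. If $s<\mu$, use a single segment. The cuts are guessed. Each segment guesses $\mu$ and the bits carried on entry, checks its own length, simulates the scan on its cells, and compares the outcome with the guess of the next segment. All segments work in parallel. The first one knows the true values, so by induction all guesses are forced. The final bits are broadcast one at a time.
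\end{proof}

\section{Thick lattices and time complexity}\label{s:thick}

We first prove that $\lat X$ satisfies (T) (Lemmas~\ref{lem:cert} and~\ref{lem:thick:direct}). We then construct an SFT of overlapping boxes (Lemma~\ref{lem:stack}) and put the runs of an automaton in them (Lemma~\ref{lem:thick:conv}).

Fix a $c$-thick lattice $\Gamma$. Put $\Lambda=\Gamma_{d-1}$ and $T=\tau(b_d)=N/|H|$, and let $\omega$ be the number of primes dividing $N$. The bound $\omega=O(\log N/\log\log N)$ gives $\omega\log s=O(s)$. Let $m=\lceil\log N\rceil^a$, for a constant $a$ to be chosen later. For each prime $p\mid N$, the sets
\[E_p=\{v\in H\mid pv=0\},\qquad E'_p=\{v\in A\mid pv=b_d\}\]
are empty or are affine spaces over $\FF_p$ of dimension less than $d$. Let $V$ be the set of all their nonzero elements. Every nonzero subgroup of $\ZZ^d/\Gamma$ contains the image of an element of $V$. Indeed, an element of prime order $p$ either lies in $H$ or has a multiple of height $T/p$ modulo $T$.

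A \emph{certificate} consists of the factorization of $N$ and the following data.
\begin{itemize}
\item An odd integer $q$ of $O(\log s)$ bits.
\item At most $2d\omega$ residues modulo $m$. Let $Z$ be the set of integers $t\in[0,T)$ for which $\lfloor t\ell_d/T\rfloor$ has one of these residues.
\item A ring $(\ZZ/q)[Y]/(P)$ of size at most $q^2T$, with $P$ monic, an element $\beta$ of this ring, and a $\ZZ/q$-linear form $\varphi$ on it.
\item For each prime $p\mid N$, a list of at most $2d$ homomorphisms $\chi:H\to(\ZZ/q)^\times$. Each comes with a claimed value of $\Phi(0,\chi)$ and, if $p\mid T$, of $\Phi(\frac Tp g,\chi)$.
\end{itemize}
Here, for a $\Gamma$-invariant configuration $x$ read modulo $q$,
\[\Phi(v,\chi)=\sum_{t\in Z}\sum_{h\in H}\varphi(\beta^t)\,\chi(h)\,x(tg+h+v).\]
Since $\Phi(v+h,\chi)=\chi(h)^{-1}\Phi(v,\chi)$ for $h\in H$, the claimed values determine $\Phi(v,\chi)$ for all $v\in E_p\cup E'_p$. We require that, for each nonzero such $v$, they give $\Phi(v,\chi)\neq\Phi(0,\chi)$ for some $\chi$ in the list of $p$. We say that $x$ \emph{satisfies} the certificate if the claimed values are correct.

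A certificate has $O(\log N+\omega\log s)$ bits. This is both $O(s)$ and $O(\log^2N)$.

\begin{lemma}\label{lem:cert}
A $\Gamma$-invariant function with values in $\ZZ/q$ that satisfies a certificate has no period outside $\Gamma$. Every $x\in\Sigma^{\ZZ^d}$ with $\Gamma_x=\Gamma$ satisfies a certificate.
\end{lemma}
\begin{proof}
A period $v\in V$ would give $\Phi(v,\chi)=\Phi(0,\chi)$ for all $\chi$. This proves the first claim.

Suppose $\Gamma_x=\Gamma$, and let $E$ be one of the sets $E_p,E'_p$. For each $t$, the $v\in E$ such that $x(\cdot+v)$ and $x$ agree on $tg+H$ form an affine subspace, possibly empty. The intersection of these subspaces over $0\leq t<T$ has no nonzero element. By dimension, at most $d$ of them already have this property. Choose the residues so that $Z$ contains the corresponding $t$, for every $E$.

Linnik's theorem \cite{Lin} states that the least prime congruent to $1$ modulo $n$ is $n^{O(1)}$. It gives a prime $q\equiv1$ modulo $2|H||\Sigma|(|V|+1)$ with $O(\log s)$ bits. The Fourier transform on $H$ is invertible over $\FF_q$. So for each $v\in V$ there is a $\chi$ for which
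\[D_v(Y)=\sum_{t\in Z}Y^t\sum_{h\in H}\chi(h)\bigl(x(tg+h+v)-x(tg+h)\bigr)\]
is a nonzero polynomial. Take as ring a field of size between $qT$ and $q^2T$, and choose $\beta$ and $\varphi$ at random, as in \cite{AGHP}. Then $\Phi(v,\chi)-\Phi(0,\chi)=\varphi(D_v(\beta))$ vanishes with probability at most $2/q$. Since $q>2|V|$, one choice works for all $v\in V$.

Finally, for each $\chi$ the set $\{v\in E\mid\Phi(v,\chi)=\Phi(0,\chi)\}$ is empty or an affine subspace. So at most $d$ characters are needed for each $E$.
\end{proof}

\begin{lemma}\label{lem:thick:direct}
For every SFT $X$, the set $\lat X$ satisfies \textup{(T)}.
\end{lemma}
\begin{proof}
The automaton guesses a $\Gamma$-invariant point of $X$, one cross-section at a time, and checks it against a certificate guessed in the first layer. Write $\|z\|_i$ for the distance from $\xi_i(z)$ to $\ell_i\ZZ$. Let $R_0$ bound the variation of each $\xi_i$ on $[-r,r]^d$, and let \emph{wall $i$} be the set of $z$ with $\|z\|_i\leq R_0$.

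\emph{Guessing the point.} Put $n=\max(1,\lfloor\ell_d/\kappa\rfloor)$ and $p_t=\lfloor tb_d/n\rfloor$, rounding each coordinate. If the constant $\kappa$ is large, then $\xi_d(p_t)$ increases strictly with $t$. The differences $p_{t+1}-p_t$ are bounded, and $\xi_i(p_t)=O(1)$ for $i<d$. Let $W=\{z\in A\mid|\xi_d(z)|\leq R\}$, where the constant $R$ exceeds $R_0$ plus every increment of $\xi_d(p_t)$.

A $\Gamma$-invariant point $x\in X$ gives patterns $Q_t(z)=x(p_t+z)$ on $W$. They contain no forbidden pattern, $Q_n=Q_0$, and
\[Q_{t+1}(z)=Q_t(z+p_{t+1}-p_t)\quad\text{whenever both sides are defined}.\]
Conversely, such a sequence comes from exactly one $x$. Indeed, each site lies in $p_t+W$ for a nonempty interval of $t\in\ZZ$, and each translate of $[-r,r]^d$ lies in some $p_t+W$.

Store $Q_t(z)$ in the cell $(\lfloor\|z\|_i\rfloor)_{i<d}$. As $\xi$ is bi-Lipschitz, each cell stores boundedly many symbols, and nearby sites are stored in nearby cells. One scan writes in each cell a table saying where the sites near its own are stored. After that, passing from $Q_t$ to $Q_{t+1}$ takes $O(1)$ steps. The automaton finds $p_{t+1}-p_t$ by updating the remainders of $tb_d$ modulo $n$, moves the symbols, guesses the new ones, and looks for forbidden patterns.

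The pattern $Q_0$ is guessed in the first layer and kept for the final comparison. So face $d$ determines $x$ on wall $d$. For $i<d$, wall $i$ is stored within a bounded distance of face $i$. We let each cell record the contents of all cells within that distance, so that face $i$ determines $x$ on wall $i$.

\emph{Checking the certificate.} We use scans that carry the certificate and the partial sums of the $\Phi$'s. By Lemma~\ref{lem:scan}, each takes $O(\log^{a_0}N)$ steps, where $a_0$ does not depend on $a$. The factors of $N$ are tested for primality by trying the divisors up to $\sqrt N$, with $s$ divisors per scan. This takes $O(\sqrt{\ell_d})$ scans. The inequalities required of the claimed values are checked in one scan, since $H\subseteq W$.

A site $z$ is added to the sums at the time $t$ for which $\xi_d(p_t)\leq\xi_d(z)<\xi_d(p_{t+1})$. Only the sites whose height lies in $Z$ or in some $Z+T/p$, modulo $T$, contribute. Hence only $O(\omega^2(\ell_d/m+1))$ values of $t$ need a scan. At each of them the automaton also computes the next one, and then counts down to it. With $a=a_0+2$, the total time is $O(\ell_d)$.

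By Lemma~\ref{lem:cert}, the automaton accepts exactly the $c$-thick members of $\lat X$. A run is determined by $x$ and the certificate.

\emph{Splicing.} Take two different runs that agree on the faces $j,\dots,d$. They have the same certificate, so their points $x,x'$ differ. These points agree on the walls $j,\dots,d$. Let $\Gamma_{j-1}\subseteq\Gamma'\subsetneq\Gamma$, and define
\[x''(z)=\begin{cases}x'(z)&\text{if }\sum_{i\geq j}\lfloor\xi_i(z)/\ell_i\rfloor\, b_i\in\Gamma',\\ x(z)&\text{otherwise.}\end{cases}\]
A translate of $[-r,r]^d$ on which the sum is not constant lies in one of these walls. Hence $x''\in X$. Since $x\neq x'$, the periods of $x''$ in $\Gamma$ are exactly the elements of $\Gamma'$.

As $\gamma$ ranges over $\Gamma/\Gamma'$, one of the values $x''(z+\gamma)$ is $x'(z)$ and all others are $x(z)$. If $[\Gamma:\Gamma']\geq3$, taking the majority shows that every period of $x''$ is a period of $x$. If the index is $2$, every period of $x''$ is a period of $(x+x')/2$ modulo $q$, which satisfies the certificate by linearity. In both cases $\Gamma_{x''}\subseteq\Gamma$, so $\Gamma_{x''}=\Gamma'$.
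\end{proof}

For the converse, fix a box system and integers $K_0,K_1\geq2$. A \emph{stacking} is a family of validly colored finite boxes covering each site of $\ZZ^d$ between $1$ and $K_0$ times, with an ordering at each site of the boxes that cover it. We also require each side of each box to be at most $K_1^{\sigma}$, where $\sigma$ is the product of its other sides.

\begin{lemma}\label{lem:stack}
There is an SFT whose periodic points are in shift-commuting bijection with the periodic stackings. Its symbol at a site lists the colors of the boxes there, in order, and gives the rank of each of these boxes at the adjacent sites it covers.
\end{lemma}
\begin{proof}
Add two kinds of components to the box system. For each pair of axes, put a coloring from Lemma~\ref{lem:back} on every plane parallel to them. For each axis, write a number in base $K_1$ along the snake of every slice across it. This number is $0$ on the lower border, increases by one from each slice to the next, and may not overflow. A finite box has one such coloring if it obeys the bound on its sides, and none otherwise.

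A symbol of the SFT is a nonempty list of at most $K_0$ \emph{tiles}. A tile has a color and, for each of the $2d$ directions, either a border mark or a pointer to a tile of the adjacent list. The rules are:
\begin{itemize}
\item pointers in opposite directions are inverse to each other;
\item pointers along one axis preserve the border marks of the other axes, and commute with their pointers;
\item the rules of the box system hold when read along pointers.
\end{itemize}
Starting from a tile, let $I_i$ be the interval of possible moves along axis $i$. By the second rule, the tiles connected to it are obtained by the moves in $\prod_iI_i$, one at each site. They form a validly colored box.

Suppose the point is periodic and some $I_i$ is infinite. Then two tiles on that line have the same rank and differ by a period. This translation preserves the colored box, so $I_i=\ZZ$ and the coloring is periodic along axis $i$. If two intervals are infinite, this contradicts Lemma~\ref{lem:back}. If only one is, the slices across it are finite and their counter overflows. So all boxes are finite, and the point is a stacking. Conversely, a stacking determines all pointers and added components.
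\end{proof}

\begin{lemma}\label{lem:thick:conv}
Let $M$ be an automaton on $c$-thick lattices. There is an SFT $X_M$ whose periodic points are in shift-commuting bijection with the following data: a $c$-thick lattice $\Gamma$, a coset $O$ of $\Gamma$, and a periodic family $(\rho_o)_{o\in O}$ of runs on $\Gamma$ such that $\rho_o$ and $\rho_{o+b'_j}$ agree on the faces $j,\dots,d$, for all $o$ and $j$.

If $M$ is as in \textup{(T)}, then $\lat{X_M}$ is contained in $\cL$ and contains its $c$-thick members.
\end{lemma}
\begin{proof}
In the coordinates of Lemma~\ref{lem:basis}, let $B^+=\prod_k[-K\ell_k,(K+1)\ell_k)$, where $K$ is a large constant. By that lemma, the boxes $B^++\gamma$ with $\gamma\in\Gamma$ cover $\ZZ^d$, and boundedly many of them come within distance $1$ of $B^+$. Also, each $B\pm b'_j$ lies in the interior of $B^+$. We define a box system with four components.
\begin{itemize}
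\item The \emph{control} component holds a permutation of the axes, constant on the box, and the code of a basis. It checks that this is the reduced basis of a $c$-thick lattice, that the permutation is that of Lemma~\ref{lem:basis}, and that the box is a translate of $B^+$.

For a bounded number of integers $e$ computed from the basis, it also marks the cells with $z_k\geq e$. For $k<d$, the marks are constant along axis $d$ and are verified by a scan. For $k=d$, they are placed by a counter decremented at each layer, whose initial value is verified. We can therefore mark any bounded number of computed sub-boxes.

\item The \emph{run} component holds a run of $M$ on this lattice, in the sub-box $B$.

\item The \emph{face} component has, for each $i$, a track $F_i$ that is constant along axis $i$. It shows face $i$ of the run on the lines through $B$, and is blank elsewhere. For $j\leq i$, further tracks show the translates of $F_i$ by $\pm b'_j$.

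Each translate is verified by an auxiliary track. This track equals $F_i$ on the first slice across axis $i$, moves by one unit per slice, one direction after another, and equals the translate on the last slice. There are enough slices because $|b'_j|=O(\ell_j)=O(\ell_i)$.

\item The \emph{plan} component describes the stacking $(B^++\gamma)_{\gamma\in\Gamma}$, ordered lexicographically by $\gamma$. At each cell it gives the length of the list, all its pointers and border marks, the rank of $B^+$, and the ranks of those $B^+\pm b'_j$ that cover the cell. All this is determined by boundedly many marked sub-boxes.
\end{itemize}
A valid finite box is determined, up to translation, by $\Gamma$ and the run. Apply Lemma~\ref{lem:stack}, with $K_0$ and $K_1$ large enough for the intended stackings; a suitable $K_1$ exists by thickness. Then add two local rules.
\begin{enumerate}
\item Each list agrees with the plan of each of its tiles.
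\item The tile that a plan designates as belonging to $B^+\pm b'_j$ has the same permutation of the axes. For $i\geq j$, its track $F_i$ equals the corresponding translated track of the tile holding the plan.
\end{enumerate}
This defines $X_M$. Data as in the statement clearly give a periodic point.

Conversely, take a box in a periodic point. Translate it to $B^+$, and let $\Gamma$ be its lattice. By (1), the tiles it designates for $B^++b'_j$ belong to a single box $C$. By (2), the track $F_d$ of $C$ shows the same first layer, surrounded by blanks. Hence $C$ has the same lattice and the same size. Along each axis, the plan fixes at least one of the two borders of $C$. Therefore $C=B^++b'_j$, and by (2) the two runs agree on the faces $j,\dots,d$. The same holds for $-b'_j$.

By induction, there is a box at every $B^++\gamma$. These boxes cover $\ZZ^d$ and already give every list its planned length, so there are no others. Their order is fixed by (1). This proves the first claim.

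Let $M$ be as in (T). For an accepted $\Gamma$, a constant family of runs gives a point with group of periods $\Gamma$. In general, the group of periods $\Gamma'$ of a periodic point preserves $O$, so it lies in $\Gamma$. If $\Gamma'\neq\Gamma$, take the least $j$ with $b'_j\notin\Gamma'$. Then $\Gamma_{j-1}\subseteq\Gamma'$, and $\rho_o\neq\rho_{o+b'_j}$ for some $o$. The splicing property gives $\Gamma'\in\cL$.
\end{proof}

\section{Thin lattices and space complexity}\label{s:thin}

The points invariant under a subgroup of rank $d-1$ are the walks in a finite graph, as in the study of horizontal periods in \cite{JV}. We label its edges by translations in order to keep track of the whole lattice.

\begin{lemma}\label{lem:thin:direct}
For every SFT $X$, the set $\lat X$ satisfies \textup{(S)}.
\end{lemma}
\begin{proof}
Fix $\Lambda$. Let $W$ be the set of $z\in A$ with $|\tau(z)|\leq\max\tau([-r,r]^d)$. It has $O(s)$ elements and is invariant under $H$. A \emph{strip} is a pattern on $W$ containing no forbidden pattern. There are at most $n=|\Sigma|^{|W|}=2^{O(s)}$ strips.

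For each $a\in A$ of height $1$, draw an edge labelled $a$ from $Q$ to $Q'$ if $Q'(z)=Q(z+a)$ wherever both sides are defined. A \emph{loop} is a closed walk, and its \emph{displacement} is the sum of its labels. Repeating a nonempty loop of displacement $w$ gives a point of $X$ invariant under $\Lambda+\ZZ w$. Conversely, such a point gives a loop along any sequence of labels with sum $w$.

Call a strip $Q$ \emph{flexible} if:
\begin{itemize}
\item there are two different loops $\alpha_0,\alpha_1$ at $Q$ with the same sequence of labels;
\item for each nonzero $h\in H$, some loop at $Q$ visits a strip not invariant under $h$.
\end{itemize}
By taking shortest walks, in the product graph for the first condition, we may assume that $\alpha_0,\alpha_1$ have length at most $2n^2$. We may also assume that one loop $\delta$ of length at most $2n|H|$ serves for all $h$.

Let $\Delta_Q\subseteq A$ be the group generated by the displacements of the loops at a flexible $Q$. We claim that
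\begin{equation}\label{eq:loop}
\text{each $w\in\Delta_Q$ with $\tau(w)\geq4n^2|H|$ is the displacement of a loop at $Q$.}
\end{equation}
Join $Q$ in both directions to every strip of its strongly connected component by shortest walks. Telescoping then shows that the loops of length at most $2n$ generate $\Delta_Q$. Let $a\neq0$ be the displacement of one of them. The group $\Delta_Q/\ZZ a$ has at most $2n|H|$ elements, so each is a sum of at most $2n|H|$ of these generators. Adding copies of $a$ proves \eqref{eq:loop}.

Put $(\Lambda,\Delta)$ in $\cD$ if $\Delta/\Lambda$ is generated by the displacements of $d+1$ nonempty loops at one flexible strip, each of length at most $c_1^s$. Here $c_1$ is a large constant. By guessing walks one edge at a time, $\cD$ is recognized in nondeterministic space $O(s)$. Each such $\Delta$ has index at most $sc_1^s$.

For every flexible $Q$, the preimage of $\Delta_Q$ in $\ZZ^d$ is such a $\Delta$. Indeed, it has index at most $2n|H|$, and so has a basis with entries $2^{O(s)}$. Add multiples of $a$ to the basis vectors, apply \eqref{eq:loop}, and include $a$ among the generators.

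Let $c$ be large, and let $\Gamma$ be $c$-thin with $\Gamma_{d-1}=\Lambda$. Put $T=\tau(b_d)$, so that $T\geq N/s$.

Suppose $\Gamma=\Gamma_x$ with $x\in X$. Since $T>n$, two different translates of $x$ among $x(\cdot+tg)$, $0\leq t<T$, have the same strip $Q$ on $W$. They give two different loops at $Q$ with the same labels and with displacement $b_d$. No nonzero $h\in H$ is a period of $x$. So $Q$ is flexible and $b_d\in\Delta_Q$, as required.

Conversely, suppose $\Gamma\subseteq\Delta$ with $(\Lambda,\Delta)\in\cD$. Then $b_d\in\Delta_Q$ for a flexible $Q$. Put $k=\lfloor\log_2N\rfloor+1$, and concatenate $k$ loops chosen freely among $\alpha_0,\alpha_1$. Since $c$ is large, their total length is less than $T/3$. By \eqref{eq:loop}, we can append $\delta$ and one more fixed loop so that the displacement is $b_d$.

This gives $2^k>N$ different $\Gamma$-invariant points, which agree at all heights outside $[0,T/3)$ modulo $T$. Hence a translation with height in $[T/3,2T/3]$ fixes at most one of them. There are at most $N$ such translations modulo $\Gamma$, so some point $x$ among ours is fixed by none. Every nonzero subgroup of $\ZZ/T$ meets $[T/3,2T/3]$, so $\Gamma_x/\Gamma\subseteq H$. The loop $\delta$ excludes the nonzero elements of $H$. Thus $\Gamma_x=\Gamma$.
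\end{proof}

\begin{lemma}\label{lem:thin:conv}
Suppose $\cL$ satisfies \textup{(S)}. For every large enough $c$, there is an SFT $X$ such that $\lat X$ is the set of $c$-thin members of $\cL$.
\end{lemma}
\begin{proof}
Choose $c_0$ at least the constant in (S), and such that every pair in $\cD$ has an accepting path of length at most $c_0^s$. Let $c\geq2c_0$.

Given $\Lambda$, call $w$ a \emph{jump} if $c^s<\det_\Lambda(w)\leq3c^s$ and $w$ is the vector $b'_d$ of the lattice $\Lambda+\ZZ w$. Each coset of $\Lambda$ with determinant in this range contains exactly one jump. Define $B$ and $B^+$ as before, but with $\ell_d=\lceil c^s/s\rceil$. Up to a constant factor, this is the value of $\ell_d$ for every lattice $\Lambda+\ZZ w$ with $w$ a jump.

A sequence of jumps $(w_t)_{t\in\ZZ}$ defines $o_0=0$, $o_{t+1}=o_t+w_t$ and $O=\bigcup_t(o_t+\Lambda)$. By Lemma~\ref{lem:basis} applied to $\Lambda+\ZZ w_t$, the boxes $B^++o$ with $o\in o_t+\Lambda$ cover all $z$ with $\det_\Lambda(o_t)\leq\det_\Lambda(z)<\det_\Lambda(o_{t+1})$. So the boxes $B^++o$ with $o\in O$ cover $\ZZ^d$.

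Since $\det_\Lambda=O(c^s)$ on $B^+$, the boxes within distance $1$ of $B^+$ come from indices $|t|\leq R$, for a constant $R$. By Lemma~\ref{lem:basis} there are boundedly many for each $t$. Hence the plan of this stacking on $B^+$ can be computed from $\Lambda$ and $w_{-R},\dots,w_R$.

We make three changes to the construction of Lemma~\ref{lem:thick:conv}.
\begin{itemize}
\item The input now consists of $\Lambda$, $\Delta$, jumps $w_{-R},\dots,w_R\in\Delta$, and one free bit. It has $O(s)$ bits. The control component checks it and computes the plan just described.
\item The run is an accepting computation for $(\Lambda,\Delta)\in\cD$. It fits in $B$ because $\ell_d\geq c_0^s$. Each nondeterministic choice is broadcast, so the run is determined by its faces $d-1$ and $d$.
\item The rules for $\pm b'_j$ with $j<d$ are kept. In place of $\pm b'_d$, the plan designates the boxes at $w_0$ and $-w_{-1}$. Two tracks, laid out and translated like $F_d$, show
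\[F^+=(\Lambda,\Delta,w_{-R+1},\dots,w_R)\quad\text{and}\quad F^-=(\Lambda,\Delta,w_{-R},\dots,w_{R-1}).\]
The track $F^+$ must match the track $F^-$ of the box at $w_0$. The track $F^-$ must match the track $F^+$ of the box at $-w_{-1}$.
\end{itemize}

Take a periodic point. As in Lemma~\ref{lem:thick:conv}, every designated box has the same $\Lambda$ and $\Delta$, hence the same size, and lies at the planned position. Boxes that differ by an element of $\Lambda$ agree on the faces $d-1$ and $d$, so they are identical. Following the jumps in both directions yields a sequence $(w_t)$ consistent with all the inputs. The boxes at the corresponding set $O$ fill all the lists, so there are no others.

The group of periods contains $\Lambda$ and preserves $O$. It is therefore $\Lambda+\ZZ o_t$ for some $t>0$. This lattice is $c$-thin, its subgroup $\Gamma_{d-1}$ is $\Lambda$, and it lies in $\Delta$. By (S), it belongs to $\cL$.

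Conversely, let $\Gamma\in\cL$ be $c$-thin. Put $\Lambda=\Gamma_{d-1}$ and take $\Delta$ from (S). The least positive value of $\det_\Lambda$ on $\Delta$ is at most $sc_0^s\leq c^s$. So $\Delta$ contains a jump with determinant in $(c^s,2c^s]$. Subtracting it repeatedly writes $b_d$, modulo $\Lambda$, as a sum of $k\geq1$ jumps in $\Delta$. Repeat these jumps periodically, use the same accepting path in all boxes, and set the free bit to $1$ exactly when $k\mid t$. The resulting point has group of periods $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Lemmas~\ref{lem:thick:direct} and~\ref{lem:thin:direct}. If they hold, choose $c$ large and take the disjoint union of the SFTs of Lemmas~\ref{lem:thick:conv} and~\ref{lem:thin:conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
The indicator function of a lattice $\Gamma$ has group of periods $\Gamma$. So the set in the statement is $\lat Y$ for $Y=X\times\{0,1\}^{\ZZ^d}$, and Theorem~\ref{thm:main} applies to it. Conversely, if $\cL$ is closed under taking sublattices, the splicing property is automatic. Then $\cL=\lat X$ for some SFT $X$, and by closure $\cL$ has the required form.
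\end{proof}

\section{Counting periodic orbits}\label{s:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take the SFT $X_M$ of Lemma~\ref{lem:thick:conv}. All runs in a periodic point have the same first layer, so they are equal. The periodic orbits thus correspond to the pairs formed by a $c$-thick lattice $\Gamma$ and a run on $\Gamma$. The group of periods of such an orbit is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tm}]
An automaton can simulate a one-tape machine for $O(\ell_{d-1})$ moves, since $\ell_{d-1}\leq\min(s,\ell_d)$. It writes the choices of the machine in its first layer, broadcasts one at each move, and checks that none is left over. Its runs then correspond to the accepting paths and are determined by their first layer, so Theorem~\ref{thm:count} applies.

(a) Let $f\in\sP$. Choose $k$ so that a one-tape machine counts $f(\Gamma)$ in time $O(N^k)$, given the basis in binary. The lattice $N^k\Gamma$ has index $N^{kd+1}$, from which $N$ and $\Gamma$ are recovered. All its lengths $\ell_i$ are at least $N^k$, so it is $c$-thick for a fixed $c$. The automaton checks that its input has this form, and simulates the machine on $\Gamma$.

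Conversely, a machine can guess a coloring of $\ZZ^d/N^k\Gamma$ in polynomial time. It accepts if the coloring has no forbidden pattern and is strictly smaller, lexicographically, than each of its nontrivial translates. It has one accepting path for each orbit.

(b) Put $a=\lfloor\sqrt N\rfloor$ and write $N=ae+e'$ with $0\leq e'<a$. The vectors $(a,1)$ and $(-e',e)$ generate a lattice of index $N$ and have length $O(\sqrt N)$. So both $\ell_1$ and $\ell_2$ are of order $\sqrt N$, and the lattice is $c$-thick for a fixed $c$. The automaton rejects all other lattices of index $N$, and on this one it simulates the machine on $N$.
\end{proof}

To recover the results of \cite{JV}, take a one-tape machine running in time $O(n^k)$ on unary inputs, and let $d=2k+1$. The first layer of a run on $n\ZZ^d$ is a cube of dimension $2k$. It can hold the whole space-time diagram of the machine, with both axes folded along snakes as in \cite{JV}. Theorem~\ref{thm:count} then realizes every unary $\sP$ function, and so every unary $\NP$ set. The upper bounds follow by guessing a coloring of the torus, as in (a).

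\begin{thebibliography}{AGHP92}
\bibitem[AGHP92]{AGHP} N.~Alon, O.~Goldreich, J.~H{\aa}stad and R.~Peralta, \emph{Simple constructions of almost $k$-wise independent random variables}, Random Structures Algorithms 3 (1992).
\bibitem[Ber66]{Ber} R.~Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. 66 (1966).
\bibitem[BGL09]{BGL} A.~Bertoni, M.~Goldwurm and V.~Lonati, \emph{The complexity of unary tiling recognizable picture languages: nondeterministic and unambiguous cases}, Fund. Inform. 91 (2009).
\bibitem[Bit24]{Bit} N.~Bitar, \emph{Realizability of subgroups by subshifts of finite type}, arXiv:2406.04132.
\bibitem[GOR12]{GOR} E.~Grandjean, F.~Olive and G.~Richard, \emph{Descriptive complexity for pictures languages}, arXiv:1201.5853.
\bibitem[HM10]{HM} M.~Hochman and T.~Meyerovitch, \emph{A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. 171 (2010).
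\bibitem[JV15]{JV} E.~Jeandel and P.~Vanier, \emph{Characterizations of periods of multidimensional shifts}, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1303.2462.
\bibitem[Kar92]{Kar} J.~Kari, \emph{The nilpotency problem of one-dimensional cellular automata}, SIAM J. Comput. 21 (1992).
\bibitem[Lin96]{Lind} D.~Lind, \emph{A zeta function for $\ZZ^d$-actions}, in Ergodic Theory of $\ZZ^d$ Actions, Cambridge Univ. Press, 1996.
\bibitem[Lin44]{Lin} Yu.~V.~Linnik, \emph{On the least prime in an arithmetic progression I, II}, Mat. Sbornik 15 (1944).
\bibitem[Rob71]{Rob} R.~M.~Robinson, \emph{Undecidability and nonperiodicity for tilings of the plane}, Invent. Math. 12 (1971).
\bibitem[Sie89]{Sie} C.~L.~Siegel, \emph{Lectures on the Geometry of Numbers}, Springer, 1989.
\end{thebibliography}
\end{document}
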